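# Minimum lattice depth and stability of two-dimensional dipolar Bose-Einstein condensate bright solitons on a one-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three results for the full three-dimensional Gross-Pitaevskii equation of a dipolar condensate held only by a one-dimensional optical lattice. For inverted dipolar interaction, solitons that are stable for all times exist on every lattice of depth at least six recoil energies, in explicit windows of repulsive scattering length and atom number. The atom number can be arbitrarily large. For in-plane and tilted dipoles, stable solitons exist on all sufficiently deep lattices when the scattering length is below an explicit positive value. However, the lattice cannot be arbitrarily weak: below a positive depth, independent of atom number and polarization direction, every bright soliton is linearly unstable.

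---

A bright soliton is a wave packet whose spreading is balanced by its own attraction. Such states have been made in quasi-one-dimensional Bose-Einstein condensates (BECs) [1]. In two or three dimensions (2D, 3D), a contact attraction alone leads to spreading or collapse. The dipolar interaction offers a way around this, because it is anisotropic and its sign can be inverted by a rotating field [2].

Dipolar 2D solitons were first predicted in a harmonic trap acting along one axis [3, 4]. Adhikari and Muruganandam [5] found numerically that a weak 1D optical lattice (OL) can replace the trap. They treated an axially symmetric setting, with inverted dipoles along the OL axis, and an anisotropic one, with ordinary dipoles perpendicular to it. Their evidence for stability is finite-time propagation at a depth of eight recoil energies ($8E_R$), together with a Gaussian approximation. For one set of couplings, that approximation loses its stable state below a threshold depth.

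Here we treat both stability and the threshold without approximating the Gross-Pitaevskii (GP) equation. Theorem 1 gives nonlinear stability in the axially symmetric setting at every depth from $6E_R$ upward, with explicit parameters. Theorem 2 covers both settings and tilted dipoles on deep lattices. Theorem 3 shows that on a shallow lattice all bright solitons are unstable, whatever their shape and atom number.

Later numerical and variational studies considered the anisotropic OL solitons at $8E_R$ and $40E_R$ [6], tilted dipoles and the magic angle [7], and quantum fluctuations [8]. A minimum lattice strength was found numerically for non-dipolar 3D solitons [9]. Stability has been proved for dipolar BECs in a full harmonic trap [10] and for non-dipolar BECs in a harmonic waveguide [11]. For periodic potentials and local nonlinearities, He, Ikoma and Ji [12] construct solutions of small norm, but their local energy minimizers require a mass-subcritical term, which the 3D GP equation lacks. We know of no earlier proof that a 1D OL stabilizes dipolar solitons, or that a minimum depth is necessary.

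We use the units of [5], with length $\lambda/2\pi$ for laser wavelength $\lambda$ and energy $2E_R$. The OL always lies along $z$, and the GP equation is

$$i\partial_t\psi=\Big[-\tfrac12\nabla^2-V\cos 2z+W|\psi|^2\Big]\psi,\qquad \mathcal N(\psi)\equiv\int|\psi|^2=N. \tag{1}$$

The lattice depth is $4VE_R$. The interaction acts on a density $\rho$ as $W\rho=4\pi a\rho+U_{dd}*\rho$, with $U_{dd}(\mathbf R)=3b[1-3(\mathbf e\cdot\mathbf R)^2/R^2]/R^3$. Here $a$ is the scattering length, $b=\alpha a_{dd}$ is the tuned dipolar length, and $\mathbf e=(\sin\theta,0,\cos\theta)$ is the polarization. In Fourier space, with $\mathbf k=(\mathbf p,k_z)$,

$$\hat W(\mathbf k)=4\pi\big[a-b+3b(\mathbf e\cdot\mathbf k)^2/k^2\big]. \tag{2}$$

We put
$$a_c=b(1-3\cos^2\theta),\qquad \gamma=-\hat W(\hat{\mathbf z})=4\pi(a_c-a).$$

Let $E_0$ be the bottom of the lowest band and $\chi(z)>0$ its Bloch function. The zero-point energy is $\Delta=V+E_0$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, and $c,C$ for positive constants. The energy measured from the band bottom is $E=K-J/2$, where

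$$K=\tfrac12\|\nabla_\perp u\|^2+K_z,\quad K_z=\int\Big[\tfrac12|\partial_zu|^2-(V\cos2z+E_0)|u|^2\Big]\ge0,\quad J=-\langle|u|^2,W|u|^2\rangle .$$

A *bright soliton* is a solution $e^{-i(E_0-\omega)t}u$ with $\omega>0$ and $0<u\in H^1(\mathbb R^3)$. It satisfies $q_\omega\equiv K+\omega\mathcal N=J$, so none exists if $\hat W\ge0$. In both settings of [5] we have $\min\hat W=-\gamma$, so $a<a_c$ is necessary there.

Since $W$ is bounded on $L^2$, (1) is locally well posed in $H^1$ and conserves $E$ and $\mathcal N$. A solution continues as long as its $H^1$ norm stays bounded [13]. We say that there are *stable solitons with $N$ atoms* if a nonempty set $\mathcal G$ of bright solitons with $\mathcal N=N$, taken with all constant phases, has two properties:

- It is compact in $H^1$ up to translations in $\mathbb R^2\times\pi\mathbb Z$.
- Solutions starting sufficiently close to $\mathcal G$ in $H^1$ exist for all times and stay within any prescribed distance of $\mathcal G$.

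No symmetry is imposed on the perturbation.

Both existence results use the function

$$d(\omega)=\inf_{J(u)>0}\frac{q_\omega(u)^2}{2J(u)},\qquad\omega>0. \tag{3}$$

For $\gamma>0$ it is finite and positive. It is continuous because $\sqrt d$ is concave. The following criterion adapts the methods of Cazenave and Lions and of Shatah [14].

**Lemma 1.** *If $\omega_1<\omega_2$ and $d(\omega_1)/\omega_1<N<d(\omega_2)/\omega_2$, then there are stable solitons with $N$ atoms. They are local minimizers of $E$ at fixed $N$, with $E<0$.*

*Proof.* The form $q_\omega$ is equivalent to the squared $H^1$ norm. Consider a sequence with $q_\omega(u_n)\to2d$ and $J(u_n)\to2d$. It does not vanish in $L^4$, so after translations a subsequence has a weak limit $u\ne0$ [15]. With $g_n=u_n-u$, we have $|u_n|^2-|u|^2-|g_n|^2\to0$ and $|g_n|^2\rightharpoonup0$ in $L^2$. Hence both $q_\omega$ and $J$ split asymptotically between $u$ and $g_n$, and (3) gives

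$$[q_\omega(u)+q_\omega(g_n)]^2\le q_\omega(u)^2+q_\omega(g_n)^2+o(1).$$

Thus $g_n\to0$ in $H^1$. The limit minimizes (3) with $q_\omega=J=2d$, so it solves the stationary equation. Since $|u|$ is also a minimizer, the maximum principle shows that $u$ is positive up to a constant phase.

Now take any $u$ with $J\le2d(\omega_2)$. If $J=2d(\omega)$ for some $\omega\le\omega_2$, then $q_\omega\ge J$ and

$$E(u)\ge d(\omega)-\omega\mathcal N(u). \tag{4}$$

Otherwise $q_\omega\ge J$ for all small $\omega$, so $K\ge J$ and $E\ge0$.

The function $d(\omega)-\omega N$ exceeds $-\omega N$, is negative at $\omega_1$ and is positive at $\omega_2$. Its minimum $E_*<0$ on $(0,\omega_2]$ is therefore attained, and only at interior points $\omega_*$. Let $u$ be a normalized minimizer of (3) at such a point. Using it as a trial function at nearby $\omega$ gives

$$(\omega-\omega_*)N\le d(\omega)-d(\omega_*)\le(\omega-\omega_*)\mathcal N(u)+O\big((\omega-\omega_*)^2\big).$$

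So $\mathcal N(u)=N$ and $E(u)=E_*$. Let $\mathcal G$ be the set of all these $u$. By (4), they minimize $E$ on $\{\mathcal N=N,\ J<2d(\omega_2)\}$.

Suppose that $\mathcal N(u_n)\to N$, $E(u_n)\to E_*$ and $J(u_n)\le2d(\omega_2)$. By (4), along a subsequence $J(u_n)=2d(\omega^{(n)})$ with $\omega^{(n)}$ tending to some $\omega_*$. Then $q_{\omega_*}(u_n)\to2d(\omega_*)$, so a subsequence converges, up to translations, to an element of $\mathcal G$.

A solution starting near $\mathcal G$ has $E<0$, so by (4) it never reaches $J=2d(\omega_2)$. It is therefore bounded in $H^1$ and global. Applying the preceding paragraph to $\psi_n(t_n)$, with $\psi_n(0)$ approaching $\mathcal G$ and $t_n$ arbitrary, proves stability. ∎

We begin with the axially symmetric setting, $b<0$ and $\theta=0$, where $a_c=2|b|$. Put

$$\delta=\frac23\Big(1-\frac a{a_c}\Big),\qquad N_0=\frac1{6\pi a_c\,\delta^3\sqrt\Delta}.$$

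**Theorem 1.** *In the axially symmetric setting there are stable solitons with $N$ atoms in each of the following cases:*

*(i) $V\ge2$, $\ 0.8a_c\le a<a_c$ and $\ 7.42+33.5\,\delta^2<N/N_0<10.74\,(1-\delta)^2$;*

*(ii) $\frac32\le V\le2$, $\ 0.95a_c\le a<a_c$ and $\ 9.6\le N/N_0\le10$.*

The window in (i) is nonempty because $\delta\le2/15$.

With $\rho=|u|^2$ and $\Gamma=4\pi(a+|b|)$, we have $\delta=\gamma/(\gamma+\Gamma)$ and

$$J=\gamma Z-\Gamma D,\qquad Z=\int\frac{k_z^2}{k^2}|\hat\rho|^2\frac{d\mathbf k}{(2\pi)^3},\qquad D=\int\frac{p^2}{k^2}|\hat\rho|^2\frac{d\mathbf k}{(2\pi)^3}.$$

The barrier against collapse comes from a bound on the attraction $Z$ by the repulsion $D$.

**Lemma 2.** *For all $u\in H^1(\mathbb R^3)$,*

$$Z^3\le\frac{1}{12^{1/4}\pi}\,\|u\|\,\|\partial_zu\|^3D^2. \tag{5}$$

*Proof.* We need two inequalities on $\mathbb R^2$:

$$\|f\|_4^4\le\frac{16}{27\pi}\|f\|^2\|\nabla f\|^2,\qquad \|f\|^6\le\frac9{16\pi}\|f\|_1^2\,\|f\|_{\dot H^{1/2}}^4. \tag{6}$$

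The first is a known consequence of Beckner's inequality $\|f\|_4^4\le\frac{16}{27}\big(\int|\hat f|^{4/3}d\mathbf p/4\pi^2\big)^3$ [16]. One rescales so that $\|f\|=\|\nabla f\|$ and applies Hölder's inequality with weight $1+p^2$. For the second, define $p_0$ by $\|f\|^2=\|f\|_1^2p_0^2/4\pi$. Since $|\hat f|\le\|f\|_1$, the integral $\int p|\hat f|^2$ is smallest when $|\hat f|$ saturates this bound on $p<p_0$. Hence $\|f\|^2_{\dot H^{1/2}}\ge\|f\|_1^2p_0^3/6\pi$.

By density we may take $u\in C_c^\infty$ with $\|u\|=1$. Define

$$A=(-\nabla^2)^{-1}\rho,\qquad F=-\partial_zA,\qquad P=|\nabla_\perp|A.$$

Then $\rho=\partial_zF-\nabla_\perp^2A$ and $D=\|\nabla P\|^2$. Integrating by parts, and using $\int F^2\partial_zF=0$, we get

$$Z=\int\rho\,\partial_zF\le2\|\partial_zu\|\,Y^{1/2},\qquad Y\equiv\int F^2\rho=-\int F^2\,\nabla_\perp^2A. \tag{7}$$

After a Fourier transform in $\mathbf r_\perp$ only,

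$$\hat P=\tfrac12\int e^{-p|z-z'|}\hat\rho(\mathbf p,z')\,dz',\qquad \hat F=\tfrac12\int\mathrm{sgn}(z-z')\,e^{-p|z-z'|}\hat\rho(\mathbf p,z')\,dz'.$$

The factor $e^{-p|z-z'|}$ is the transform of the Poisson kernel, which is positive. Therefore $|F|\le P$, and $\int P\,d\mathbf r_\perp=\frac12$ for every $z$.

In this paragraph norms are taken in the plane at height $z$. Put $\varepsilon(z)=\|\partial_zP\|^2+\|\nabla_\perp P\|^2$ and $h(z)=\|P\|_{\dot H^{1/2}}^2$. We have $\|\nabla_\perp F\|=\|\partial_zP\|$ and $\|\nabla_\perp^2A\|=\|\nabla_\perp P\|$. The Cauchy-Schwarz inequality and (6) then give

$$\int F^2|\nabla_\perp^2A|\,d\mathbf r_\perp\le\Big(\frac{16}{27\pi}\Big)^{1/2}\|P\|\,\frac{\varepsilon}2\le\Big(\frac{4}{27\pi}\Big)^{1/2}\Big(\frac9{64\pi}\Big)^{1/6}h^{1/3}\varepsilon .$$

Moreover $|h'|\le\varepsilon$ and $h(\pm\infty)=0$. With $s=\int_{-\infty}^z\varepsilon$, this gives $h\le\min(s,D-s)$, and so $\int h^{1/3}\varepsilon\,dz\le\frac32(D/2)^{4/3}$. It follows that $Y^3\le D^4/(128\sqrt3\,\pi^2)$. Inserting this in (7) yields (5). ∎

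*Proof of Theorem 1.* Maximizing $\gamma Z-\Gamma D$ over $D$ subject to (5) gives

$$J\le\frac{4\gamma^3}{27\cdot12^{1/4}\pi\,\Gamma^2}\|u\|\,\|\partial_zu\|^3.$$

At $\omega_2=2\Delta$, the arithmetic-geometric mean inequality gives

$$q_{\omega_2}^2\ge\big(\tfrac12\|\partial_zu\|^2+\Delta\|u\|^2\big)^2\ge16\sqrt{\Delta/216}\;\|u\|\,\|\partial_zu\|^3.$$

Consequently

$$\frac{d(\omega_2)}{\omega_2}\ge\frac{9\cdot12^{1/4}\pi}{2\sqrt6}\,\frac{\Gamma^2}{\gamma^3\sqrt\Delta}>10.74\,(1-\delta)^2N_0. \tag{8}$$

For the other end of the window, take $u=w(z)e^{-r_\perp^2/2L^2}/(\sqrt\pi L)$ with $\int w^2=1$, and put $\beta=\int w^4$. Then $K=K_z+1/(2L^2)$. Bounding the transform of $w^2$ by 1 gives $D\le\sqrt{\pi/8}/(2\pi L^3)$, so

$$J=\gamma\|\rho\|^2-\frac\gamma\delta D\ge\frac\gamma{2\pi L^2}\Big(\beta-\frac{\sqrt{\pi/8}}{\delta L}\Big).$$

We choose $L^2=9\pi/(32\delta^2\beta^2)$ and $\omega_1=K$. Then

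$$\frac{d(\omega_1)}{\omega_1}\le\frac{2K}J\le N_0\sqrt\Delta\,\Big[\frac{27\pi^2K_z}{8\beta^3}+\frac{6\pi\delta^2}\beta\Big]. \tag{9}$$

To estimate $K_z$ we need lower bounds on $E_0$. In the basis $e^{2ijz}$ the lattice energy is $\sum_j(2j^2|c_j|^2-V\,\mathrm{Re}\,\bar c_{j-1}c_j)$. For $j\ge1$ and $s_j>0$ we use $2|c_{j-1}c_j|\le s_j|c_{j-1}|^2+|c_j|^2/s_j$, and we use its mirror image for negative indices. Hence $E_0$ is at least the smallest of

$$\lambda_0=-Vs_1,\qquad\lambda_j=2j^2-\tfrac V2(1/s_j+s_{j+1}).$$

Table 1 lists our choices. Since $E_0$ is concave in $V$, the bounds may be interpolated linearly.

**Table 1.** Lower bounds on $E_0$. For $j\ge3$ we take $s_j=0.1$, which makes $\lambda_j>0$.

| $V$ | $s_1$ | $s_2$ | $E_0\ge$ |
|---|---|---|---|
| 3/2 | 0.3125 | 0.091 | −0.469 |
| 2 | 0.379 | 0.118 | −0.758 |
| 3 | 0.4726 | 0.162 | −1.418 |

We claim that

$$V\le0.27\,(4\Delta^2+\Delta)\qquad\text{for all }V\ge2. \tag{10}$$

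For $V=2+x$ with $0\le x\le1$, Table 1 gives $\Delta\ge1.242+0.34x$. The right side of (10) is then at least $2.001+1.003x$.

For $V\ge3$, write $V=m(4m-1)^2/[64(m-1)]$ with $m\ge3.1$, and let $\tau=1+\cos^2z$. Direct differentiation gives

$$\frac{(-\frac12\partial_z^2+2V\sin^2z)\tau^m}{\tau^m}=\frac m2+\sin^2z\,\Big[2V-\frac{m(4m-1)}{2\tau}+\frac{2m(m-1)}{\tau^2}\Big].$$

The bracket is a perfect square. Integrating against $\chi\tau^m$ over a period gives $\Delta\ge m/2$. Then (10) follows from $1.28m^2-0.64m-9.64\ge0$, which holds for $m\ge3.1$.

In case (i), take $w^2\propto e^{-2\Delta z^2}$, so that $\beta=\sqrt{\Delta/\pi}$. Using $1-e^{-s}\le s/(1+s/2)$ and (10),

$$K_z=V\big(1-e^{-1/(2\Delta)}\big)-\frac\Delta2\le2\Delta\Big(\frac V{4\Delta^2+\Delta}-\frac14\Big)\le\frac\Delta{25}.$$

The right side of (9) is then at most $(0.135\pi^{7/2}+6\pi^{3/2}\delta^2)N_0<(7.42+33.5\delta^2)N_0$.

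In case (ii), take $w\propto\mathrm{sech}^2(9z/8)$. Then

$$\beta=\frac{81}{140},\qquad\frac12\int w'^2=\frac{81}{160},\qquad\int w^2\cos2z=\frac{145}{81}\,\frac{8\pi/9}{\sinh(8\pi/9)}=0.61484\ldots$$

Write $V=\frac32+x$. Table 1 gives $K_z\le0.053-0.036x$, while $K_z\ge0$ gives $\Delta\le1.084+0.386x$. Thus $K_z\sqrt\Delta<0.0552$. Since $\delta\le1/30$, the right side of (9) is below $9.6N_0$ and that of (8) is above $10N_0$.

In both cases $\omega_1=K_z+16\delta^2\beta^2/(9\pi)<2\Delta$, so Lemma 1 applies. ∎

As an example, take the $^{52}$Cr parameters of [5]: $a_{dd}=15a_0$, $\alpha=-0.418$, $\lambda=10^4$ Å and $V=2$. At $a=0.85a_c\approx10.7a_0$, Theorem 1 and $1.242\le\Delta\le1.277$ give stable solitons for all $N$ from $8.9\times10^4$ to $9.7\times10^4$. The bright solitons tabulated in [5], at $a=5a_0$, have 2400 atoms.

We now turn to a general polarization. This includes the anisotropic setting, $b>0$ and $\theta=\pi/2$, where $a_c=b$. The mechanism is the stabilization of the Townes soliton by dipolar forces, found numerically and variationally in [7].

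**Theorem 2.** *Let $a_c>0$ and $a<a_c$. There is $V_+<\infty$ such that, for every $V>V_+$, stable solitons exist for all $N$ in a nonempty open interval.*

*Proof.* Fix $\omega$ and put $\|u\|_X^2=\int(\frac12|\nabla_\perp u|^2+\omega u^2)$, so that $q_\omega=\|u\|_X^2+K_z$. We use the same notation for functions on $\mathbb R^2$.

On $\mathbb R^2$, the maximum of $\|f\|_4^4$ under $\|f\|_X=1$ is $\kappa/\omega$, with $\kappa$ independent of $\omega$. Up to translations, the only positive maximizer is the radial Townes profile $T_\omega(\mathbf r_\perp)=T_1(\sqrt\omega\,\mathbf r_\perp)$ [17]. Nonnegative maximizing sequences converge to it up to translations, by the splitting argument of Lemma 1.

Write $W=-\gamma+R$, so that $J=\gamma\|u\|_4^4-\mathcal R(u)$ with $\mathcal R(u)=\langle u^2,Ru^2\rangle$. Transforming (2) back in $k_z$, the kernel of $R$ is

$$6\pi b\,e^{-p|z|}\Big[\frac{p_x^2\sin^2\theta-p^2\cos^2\theta}p+ip_x\sin2\theta\;\mathrm{sgn}\,z\Big]. \tag{11}$$

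This is bounded by $Cp$. Also $\|fg\|_{\dot H^{1/2}}\le C\|f\|_{H^1}\|g\|_{H^1}$ on $\mathbb R^2$. Hence $\mathcal R$ is a bounded quartic form in the $X$ norm, and it does not depend on $V$.

Let $w$ be $\chi$ restricted to the cell $|z|<\pi/2$ and normalized. It is the Neumann ground state of that cell. Put $\ell=V^{-1/4}$. We use the following standard harmonic-approximation estimates as $V\to\infty$ [18]:

- The next Neumann eigenvalue exceeds $E_0$ by at least $c\ell^{-2}$, and $\Delta\le C\ell^{-2}$.
- We have $w^2\le C/\ell$ and $\beta\equiv\int w^4\ge c/\ell$.
- Outside any fixed neighbourhood of $z=0$, $w$ is exponentially small in $\sqrt V$.

Thus $w^2$ tends to a delta function, and the angular average of (11) gives

$$\mathcal R(T_\omega w)\to c_0a_c/\sqrt\omega,\qquad c_0=3\pi\|T_1^2\|^2_{\dot H^{1/2}}>0.$$

We show that

$$\frac1{2d(\omega)}=\max_{q_\omega=1}J=\frac{\gamma\beta\kappa}\omega-\frac{c_0a_c}{\sqrt\omega}+o(1). \tag{12}$$

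The lower bound follows from the trial function $T_\omega w$, smoothly cut off near the cell edges at an exponentially small cost.

For the upper bound, let $u\ge0$ be a maximizer. Write $u=u_0+g$, where $u_0=\sum_jf_j(\mathbf r_\perp)w(z-j\pi)$ and $g$ is orthogonal to every $w(z-j\pi)$ at each $\mathbf r_\perp$. With $z$ derivatives taken cell by cell,

$$\sum_j\|f_j\|_X^2+\|g\|_X^2+K_z=1,\qquad\|g\|^2\le C\ell^2K_z,\qquad\|\partial_zg\|^2\le2K_z+2\Delta\|g\|^2\le CK_z.$$

Using (6) in each plane and the 1D Sobolev inequality in each cell,

$$\int g^4\le C\|g\|\big(\|g\|+\|\partial_zg\|\big)\|\nabla_\perp g\|^2\le C\ell K_z.$$

Also $\int|u_0|^3|g|\le\|u_0\|_6^3\|g\|\le C\sqrt{K_z}$. Therefore

$$\|u\|_4^4\le\beta\sum_j\|f_j\|_4^4+C\sqrt{K_z}\le\frac{\beta\kappa}\omega\sum_j\|f_j\|_X^4+C\sqrt{K_z}. \tag{13}$$

Since $\beta\to\infty$ while $\mathcal R$ stays bounded, the lower bound in (12) forces $\sum_j\|f_j\|_4^4\to\kappa/\omega$. A single $f_j$ then carries the whole norm in the limit and converges, after translation, to $T_\omega$. In particular $K_z\to0$ and $\mathcal R(u)=\mathcal R(T_\omega w)+o(1)$. Now (13) gives the upper bound in (12).

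By (12), $\omega/(2d(\omega))=\gamma\beta\kappa-c_0a_c\sqrt\omega+o(1)$. Hence $d(1)<d(2)/2$ for all large $V$, and Lemma 1 applies. ∎

Finally, we show that a shallow lattice supports no stable bright soliton. A small perturbation $f+ig$ of a soliton $u$ obeys $\partial_tf=L_-g$ and $\partial_tg=-L_+f$, where

$$L_-=-\tfrac12\nabla^2-V\cos2z-E_0+\omega+Wu^2,\qquad L_+f=L_-f+2u\,W(uf).$$

**Theorem 3.** *For any real $a$ and $b$ there is $V_->0$ with the following property. If $0\le V<V_-$, then for every polarization and every $N$, each bright soliton has an exponentially growing linear mode. It is also not a local minimizer of $E$ at fixed $N$.*

The plan is to compare with free space, where dilation is an unstable direction (cf. [10]). The obstacle is that we have no bound on the size, energy or number of humps of the soliton, and $W$ has no sign. Lemma 3 supplies the missing bound. Rescaling arguments of this kind are known for local equations [19, 12]; the new step is the treatment of the dipolar term.

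We may assume that $\hat W(\mathbf k_0)<0$ for some $\mathbf k_0$, since otherwise there are no solitons. For real $g\in L^2$, dominated convergence in Fourier space gives

$$\langle g_c,Wg_c\rangle+\langle g_s,Wg_s\rangle\to\hat W(\mathbf k_0)\|g\|^2\quad(t\to\infty),\qquad g_c+ig_s=g\,e^{it\mathbf k_0\cdot\mathbf r}. \tag{14}$$

Write $u=\chi v$, $\rho=\chi^2v^2$ and $\Psi=\omega+W\rho$. Then

$$-\tfrac12\nabla\cdot(\chi^2\nabla v)+\Psi\chi^2v=0. \tag{15}$$

Testing (15) with $\phi^2/v$, for compactly supported $\phi$, gives

$$Q_-[\phi]\equiv\int\chi^2\big(\tfrac12|\nabla\phi|^2+\Psi\phi^2\big)=\tfrac12\int\rho\,|\nabla(\phi/v)|^2\ge0. \tag{16}$$

The quadratic form of $L_+$ at $\chi\phi$ is $Q[\phi]=Q_-[\phi]+2\langle\chi^2v\phi,W(\chi^2v\phi)\rangle$.

With a suitable normalization, $\chi\to1$ uniformly as $V\to0$. This is the only property of the lattice that we use, so we now let $\chi$ be any smooth weight close to 1 and $v\in H^1$ any positive solution of (15). This class is invariant under translations and under

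$$v\to sv(s\mathbf r),\qquad\chi\to\chi(s\mathbf r),\qquad\omega\to s^2\omega. \tag{17}$$

Call a ball $B$ *$\epsilon$-stable* if $Q[\phi]\ge-\epsilon\|\chi^2v\phi\|^2$ for all real $\phi\in H_0^1(B)$. Taking $\phi=vf$, this implies

$$\tfrac12\int\rho|\nabla f|^2+2\langle\rho f,W(\rho f)\rangle+\epsilon\|\rho f\|^2\ge0,\qquad f\in C_c^\infty(B). \tag{18}$$

We write $B_R=B(0,R)$.

**Lemma 3.** *There are $\epsilon_0,C_0>0$, depending only on $W$, such that if $|\chi^2-1|\le\epsilon_0$ and $B(\mathbf r,R)$ is $\epsilon_0$-stable, then $\int_{B(\mathbf r,R/2)}\rho^2\le C_0/R$.*

*Proof.* Suppose not. By (17), there is a sequence of solutions with $|\chi^2-1|\le\epsilon\to0$, for which $B_1$ is $\epsilon$-stable and $\int_{B_{1/2}}\rho^2\to\infty$.

Put $s(\mathbf r)=(1-|\mathbf r|)/10$ and maximize $s(\mathbf r)\int_{B(\mathbf r,s(\mathbf r))}\rho^2$ over $\mathbf r\in B_1$. By a covering argument the maximum tends to infinity. Within distance $5s$ of the maximum point, the function $s$ is at least half its value there. We move that point to the origin and rescale by $s$. A second covering then gives a sequence for which $B_5$ is $\epsilon$-stable and

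$$\Lambda^2\equiv\int_{B_1}\rho^2\to\infty,\qquad\int_{B_5}\rho^2\le C\Lambda^2.$$

*Step 1: a dense region cannot be nearly uniform.* By (14) there is a real $\eta\in C_c^\infty(B_1)$ with $\langle\eta,W\eta\rangle<0$. For $\mathbf r\in B_1$ and $0<s\le1$, let $\bar v$ be the mean of $v$ on $B(\mathbf r,s)$. Let $\vartheta^4$ be the mean of $|v-\bar v|^4$ there.

Suppose $\vartheta\le c_1\bar v$ and $\epsilon\le c_1$, with $c_1$ small and fixed. Then $\rho$ equals $\bar v^2$ on this ball up to a relative $L^2$ error $O(c_1)$. So (18), with $f=\eta((\cdot-\mathbf r)/s)$, gives $0\le Cs\bar v^2-cs^3\bar v^4$. Whether or not $\vartheta\le c_1\bar v$, we obtain $\bar v\le C(1/s+\vartheta)$.

Let $G^{12/7}$ be the Hardy-Littlewood maximal function of $|\nabla v|^{12/7}1_{B_2}$. The Sobolev-Poincaré inequality gives $\vartheta\le CsG(\mathbf r)$. Summing over dyadic radii gives $|v(\mathbf r)-\bar v|\le CsG(\mathbf r)$. Hence $v\le C(1/s+sG)$ on $B_1$. Choosing $s=(1+G)^{-1/2}$, as in Hedberg's argument [20], gives $v^2\le C(1+G)$. The maximal theorem in $L^{7/6}$ now yields

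$$\Lambda^2\le C+C\int_{B_2}|\nabla v|^2. \tag{19}$$

*Step 2: the field of distant atoms is bounded below.* Put $\sigma=\rho1_{B_5}$ and $h=\Psi-W\sigma$. Since $U_{dd}$ is harmonic away from the origin, $h$ is harmonic in $B_5$. Let $h_-=\max(-h,0)$ and $S=\sup_{B_4}(4-|\mathbf r|)^2h_-$.

For $\mathbf r\in B_4$, put $s=(4-|\mathbf r|)/2$. Take a rescaled radial bump $\phi$ on $B(\mathbf r,s)$ with $\|\phi\|=1$. By (16) and $\|W\sigma\|\le C\Lambda$, we have $\int\chi^2h\phi^2\ge-C\Lambda/s^2$. Also $\chi^2h\le(1+\epsilon)h+2\epsilon h_-$. The mean value property therefore gives $h_-(\mathbf r)\le(C\Lambda+2\epsilon S)/s^2$. Hence $S\le4C\Lambda+8\epsilon S$, and

$$h\ge-C\Lambda\quad\text{on }B_3. \tag{20}$$

*Step 3: the limit.* Combine (16) for $\phi=vf$ with half of (18). For $f\in C_c^\infty(B_3)$ this gives

$$\tfrac12\int\chi^2|\nabla(vf)|^2+\int h\rho f^2\le\tfrac34\int\rho|\nabla f|^2+\tfrac\epsilon2\|\rho f\|^2+I_f(\sigma), \tag{21}$$

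where

$$I_f(\sigma)=\langle\sigma f,W(\sigma f)\rangle-\langle\sigma f^2,W\sigma\rangle=-\tfrac12\iint[f(\mathbf r)-f(\mathbf r')]^2U_{dd}(\mathbf r-\mathbf r')\sigma(\mathbf r)\sigma(\mathbf r').$$

The kernel is $O(|\mathbf r-\mathbf r'|^{-1})$, hence Hilbert-Schmidt on $B_5$. So $I_f$ is weakly continuous on $L^2(B_5)$.

Along a subsequence, $\sigma/\Lambda\rightharpoonup\nu\ge0$ in $L^2$. The right side of (21), divided by $\Lambda^2$, tends to $I_f(\nu)$. By (20) and Harnack's inequality, a further subsequence of $h/\Lambda$ converges locally uniformly in $B_3$, either to $+\infty$ or to a harmonic function $h_\infty$.

In the first case, (21) gives $\nu=0$ in $B_3$. In the second, dividing (16) by $\Lambda$ gives $W\nu+h_\infty\ge0$ in $B_3$, and then (21) gives

$$\langle\nu f,W(\nu f)\rangle\ge\int\nu f^2(W\nu+h_\infty)\ge0\qquad\text{for all }f\in C_c^\infty(B_3).$$

By (14), this again forces $\nu=0$ in $B_3$.

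Now choose $f=1$ on $B_2$. Then $I_f(\nu)=0$, and (20) gives $\int h\rho f^2\ge-o(\Lambda^2)$. So (21) yields $\int_{B_2}|\nabla v|^2=o(\Lambda^2)$, which contradicts (19). ∎

*Proof of Theorem 3.* A local minimizer of $E$ at fixed $N$ satisfies

$$Q[\phi]\ge0\quad\text{whenever}\quad\int\chi^2v\phi=0. \tag{22}$$

We show that (22) fails when $\|\chi^2-1\|_\infty$ is below a constant depending only on $W$. A rotation of the polarization only changes the weight, so this constant depends only on $a$ and $b$. Suppose, to the contrary, that solutions $v_n$ satisfy (22) with $\chi_n\to1$ uniformly.

For fixed $n$ and $\phi$ supported in a ball of radius $R$,

$$Q[\phi]\ge c\|\nabla\phi\|^2-C\|\rho\|\,\|\phi\|_4^2\ge\big(c-CR^{1/2}\|\rho\|\big)\|\nabla\phi\|^2.$$

So all sufficiently small balls are $\epsilon_0$-stable. Not all balls are, since Lemma 3 with $R\to\infty$ would then give $\rho=0$. By (17) we may therefore assume that $B_1$ is not $\epsilon_0$-stable, while every ball of radius $1/2$ is.

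If $\phi_0$ is supported in $B_1$ and $\phi_1$ outside $B_{R_0}$, their cross term in $Q$ is at most $CR_0^{-3/2}\|\chi^2v\phi_0\|\,\|\chi^2v\phi_1\|$ in absolute value. Fix $R_0\ge2$ with $CR_0^{-3/2}\le\epsilon_0$. Every ball outside $B_{R_0}$ is then $\epsilon_0$-stable. Otherwise $Q$ would be negative definite on a two-dimensional space, contrary to (22).

Lemma 3 now bounds $\int\rho_n^2$ by $C$ on $B_{2R_0}$, and by $C/R$ on each shell $R<|\mathbf r|<2R$ with $R\ge2R_0$. Summing over dyadic shells and testing (15) with $v_n$ gives

$$\|\rho_n\|^2+\|\nabla v_n\|^2+\omega_n\|v_n\|^2\le C. \tag{23}$$

Along a subsequence, $v_n\to v$ in $L^4_{\rm loc}$ and $\nabla v_n\rightharpoonup\nabla v$. Also $W\rho_n\to Wv^2$ in $L^2_{\rm loc}$, because $U_{dd}$ is square integrable at infinity. If $v=0$, then $Q\ge0$ on $H_0^1(B_1)$ for large $n$, contrary to the choice of $B_1$. So $v\ne0$. By (23) we may assume $\omega_n\to\omega\in[0,\infty)$, and

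$$-\tfrac12\nabla^2v+(\omega+Wv^2)v=0,\qquad \nabla v,\ v^2,\ \sqrt\omega\,v\in L^2. \tag{24}$$

By elliptic regularity $v$ is smooth.

Next we exclude $\omega=0$. Put $\rho=v^2$, $\Psi=\omega+W\rho$ and $\boldsymbol\xi=\nabla(\mathbf e\cdot\nabla)(\nabla^2)^{-1}\rho\in L^2$. By (24), the stress tensor

$$\Pi_{ij}=\partial_iv\,\partial_jv-\delta_{ij}\big[\tfrac12|\nabla v|^2+\Psi\rho-2\pi(a-b)\rho^2\big]+12\pi b\big[\rho e_i\xi_j-\xi_i\xi_j+\tfrac12\delta_{ij}|\boldsymbol\xi|^2\big]$$

satisfies $\partial_i\Pi_{ij}=0$. It is integrable, so its integral vanishes. Taking the trace gives $\frac12\|\nabla v\|^2+3\int\omega v^2=\frac32J$. Testing (24) with $v$ gives $\frac12\|\nabla v\|^2+\int\omega v^2=J$. Hence $\|\nabla v\|^2=6\int\omega v^2$, so $\omega>0$ and $v\in H^1$. Since $Wv^2$ vanishes at infinity, $v$ and its derivatives decay exponentially.

Let $L_+^0$ be the operator $L_+$ for (24). Differentiating (17) at $s=1$ gives $L_+^0(\mathbf r\cdot\nabla v+v)=-2\omega v$. Also $\langle v,L_+^0v\rangle=-2J$. The dilation mode $\phi=\mathbf r\cdot\nabla v+\frac32v$ therefore satisfies

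$$\langle\phi,v\rangle=0,\qquad\langle\phi,L_+^0\phi\rangle=-\omega\|v\|^2-\tfrac12J<0.$$

Replace $\phi$ by a nearby function in $C_c^\infty$ with the same orthogonality and sign. Then add a vanishing multiple of a fixed bump to arrange $\int\chi_n^2v_n\phi_n=0$. The local convergence above gives $Q[\phi_n]<0$ for large $n$, which contradicts (22).

It remains to produce a growing mode when (22) fails, for which we use the Vakhitov-Kolokolov argument [21]. The operator $L_-\ge0$ has kernel spanned by $u$. Both $L_\pm$ have essential spectrum in $[\omega,\infty)$. On $u^\perp$, consider the operator with form

$$\langle f,L_+f\rangle+\zeta^2\langle f,L_-^{-1}f\rangle.$$

Its essential spectrum also lies in $[\omega,\infty)$. The bottom of its spectrum is continuous in $\zeta$ and negative at $\zeta=0$. It is positive for large $\zeta$, because $L_+\ge L_--C$ and $L_-+\zeta^2L_-^{-1}\ge2\zeta$. So there is a null vector $f$ at some $\zeta>0$, and it satisfies $L_-L_+f=-\zeta^2f$. The pair $e^{\zeta t}(f,-L_+f/\zeta)$ solves the linearized equations. ∎

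The proof applies unchanged to shallow smooth 2D and 3D lattices, and it includes $b=0$. It therefore also proves the need for a minimum lattice strength that was observed numerically in [9].

In summary, in both settings of [5] stable bright solitons exist at some lattice depth exactly when $a<a_c$. They then exist on all sufficiently deep lattices, and on no sufficiently shallow one at any atom number. In the axially symmetric setting, a depth of $6E_R$ suffices near $a_c$, where the stable window of atom numbers scales as $(a_c-a)^{-3}$. The depths $V_\pm$ come from compactness arguments and are not explicit, and Theorem 1 does not reach the particular value $a\approx0.4a_c$ tabulated in [5]. Stability is proved for the set of minimizers, without a claim of uniqueness. Vortex solitons, arrays and corrections beyond the GP equation are not treated.
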